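\documentclass[a4paper,11pt,leqno]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Wu}{W^{\mathrm{u}}}
\newcommand{\Ws}{W^{\mathrm{s}}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}

\title{Generic transversality of all fronts and pulses\\ for parabolic gradient systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{\emph{2020 Mathematics Subject Classification:} 35K57, 37C20, 37C29, 37J46.\\
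\emph{Key words and phrases:} parabolic gradient systems, travelling fronts, symmetric homoclinic orbits, generic transversality, prevalence.}}

\begin{abstract}
We prove that, for a generic potential $V$ of class $C^2$ or smoother, all travelling fronts and all standing pulses of the system
\[
\partial_t w=\partial_x^2w-\nabla V(w)
\]
are transverse, and distinct bistable fronts have distinct speeds. This covers symmetric standing pulses, whose transversality was left open by Joly and Risler, and fronts invading a saddle point. From class $C^3$ on, the exceptional potentials form a set of positive codimension, so that the same conclusions hold almost surely after a random analytic perturbation. For bistable fronts and pulses, standing fronts included, transversality remains generic among potentials with a prescribed finite symmetry group and prescribed wells of equal depth. Finally, a kernel of dimension $n$ for the linearization at a bistable front or pulse occurs only in codimension at least $\lfloor n^2/4\rfloor$, and this bound is sharp.
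\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with the fronts and pulses of the parabolic gradient system
\begin{equation}\label{pde}
\partial_t w(x,t)=\partial_x^2w(x,t)-\nabla V\bigl(w(x,t)\bigr),
\end{equation}
where $x\in\R$, $w(x,t)\in\R^d$, and the potential $V:\R^d\to\R$ is at least of class $C^2$. Joly and Risler \cite{JR} proved that two kinds of these solutions are transverse for a generic $V$: the travelling fronts that invade a minimum point, and the asymmetric standing pulses. For symmetric standing pulses they obtained a weaker property, and stated transversality as an open question. We show that all fronts and pulses are generically transverse, and we estimate the size of the set of exceptions. The following corollary, whose vocabulary is explained below, gives a first idea of the results.

\begin{corollary}\label{cor:main}
The following conclusions hold for a generic potential $V$. They also hold almost surely for
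\begin{equation}\label{random}
V(u)=V_0(u)+\sum_{\alpha\in\mathbb N^d}t_\alpha\frac{u^\alpha}{\alpha!},
\end{equation}
where $V_0$ is any function of class $C^3$ and the $t_\alpha$ are independent standard Gaussian variables.
\begin{enumerate}
\item Every standing pulse, symmetric or not, is stable at infinity, and $0$ is a simple eigenvalue of the linearization of \eqref{pde} at this pulse.
\item The travelling fronts connecting a critical point of Morse index $m_-$ to a critical point of Morse index $m_+$ form a manifold of dimension $m_+-m_-+1$, translations included. There are none if $m_+<m_-$.
\item Up to translation, a bistable travelling front is determined by its speed, and only finitely many of these fronts have their profile in a given ball and their speed above a given positive number.
\end{enumerate}
\end{corollary}

\subsection{Fronts, pulses, and their profiles}

A function $w(x,t)=u(x-ct)$ solves \eqref{pde} when its profile $\xi\mapsto u(\xi)$ solves
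\begin{equation}\label{ode}
\ddot u+c\dot u=\nabla V(u).
\end{equation}
We call \emph{wave} a pair $(c,u)$, where $c\ge0$ and $u$ is a non-constant solution of \eqref{ode} on $\R$ that converges at $\pm\infty$ to non-degenerate critical points $e_\pm$ of $V$. The equation then forces $\dot u\to0$ at both ends. The energy $H=\frac12|\dot u|^2-V(u)$ satisfies $\dot H=-c|\dot u|^2$, whence
\begin{equation}\label{energy}
c\int_\R|\dot u|^2=V(e_+)-V(e_-).
\end{equation}
A wave is a \emph{travelling front}, invading $e_+$, if $c>0$. If $c=0$, it is a \emph{standing front} when $e_-\ne e_+$ and a \emph{standing pulse} when $e_-=e_+$. A pulse is \emph{symmetric} if one of its translates is even. We write $m(e)$ for the number of negative eigenvalues of $D^2V(e)$, and we call a wave \emph{bistable} if $m(e_-)=m(e_+)=0$. A bistable pulse is also said to be \emph{stable at infinity}.

\subsection{Transversality}

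Let $\Wu_c(e)$ and $\Ws_c(e)$ be the unstable and stable manifolds of the equilibrium $(e,0)$ of \eqref{ode} in the phase space $\R^{2d}$. The next definition is that of \cite{JR}, extended to standing fronts.

\begin{definition}
A travelling front $(c,u)$ is \emph{transverse} if the manifolds
\[
\bigcup_{c'>0}\{c'\}\times\Wu_{c'}(e_-)\quad\text{and}\quad\bigcup_{c'>0}\{c'\}\times\Ws_{c'}(e_+)
\]
meet transversally in $\R^{2d+1}$ along its trajectory. A standing front or pulse is \emph{transverse} if $\Wu_0(e_-)$ and $\Ws_0(e_+)$ meet transversally along its trajectory, inside their common energy level.
\end{definition}

The linearization of \eqref{pde} at a wave, in the frame of this wave, is the operator
\[
L\phi=\ddot\phi+c\dot\phi-D^2V(u)\phi .
\]
We denote by $K$ the space of solutions of $L\phi=0$ that decay exponentially at both ends. It contains $\dot u$, and a bistable wave is transverse exactly when $K=\R\dot u$ (Lemma~\ref{lem:transv}).

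\subsection{The spaces of potentials}\label{sub:spaces}

Fix $k\in\{1,2,\dots,\infty\}$. As in \cite{JR}, the space $C^{k+1}(\R^d)$ carries the topology of uniform convergence on $\R^d$ of each derivative of order at most $k+1$. Our proofs apply without change to the compact-open and Whitney topologies. A property is \emph{generic} if it holds on a countable intersection of dense open sets.

Some results allow constraints on the potential. Let $G$ be a finite subgroup of $O(d)$ and $Z$ a finite $G$-invariant subset of $\R^d$. We denote by $\V^{k+1}_{G,Z}$ the space of $G$-invariant functions of class $C^{k+1}$ that vanish on $Z$ together with their gradient. The \emph{unconstrained case} is $G=\{\mathrm{id}\}$, $Z=\emptyset$. A \emph{test potential} is a $G$-invariant $C^2$ function whose support is compact and disjoint from $Z$.

\begin{definition}
A separable Banach space $B\subset\V^3_{G,Z}$ is \emph{rich} if convergence in $B$ implies convergence in $C^3_\loc$, and if every test potential is a limit in $C^2_\loc$ of elements of $B$.
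\end{definition}

Here are two examples. Take smooth test potentials $W_j$, with $\|W_j\|_{C^j}\le1$, whose span is $C^2_\loc$-dense among test potentials. The image $B_\infty$ of $\ell^1$ under $t\mapsto\sum t_jW_j$, with the quotient norm, is rich, and it embeds continuously in every $\V^{k+1}_{G,Z}$. In the unconstrained case, the space $B_\omega$ of entire functions $\sum t_\alpha u^\alpha/\alpha!$ with finite norm $\sum2^{-|\alpha|}|t_\alpha|$ is also rich, since it contains the polynomials.

\begin{definition}\label{def:codim}
A subset of $B$ has \emph{codimension at least $q$} if it is covered by the projections to $B$ of countably many sets $f^{-1}(0)$, where each $f$ is a $C^1$ submersion from an open subset of some $B\times\R^l$ to some $\R^{l'}$, with $l'\ge l+q$.
\end{definition}

\subsection{Main results}

\begin{theorem}[generic transversality of all fronts and pulses]\label{thm:main}
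For every $d\ge1$ and $1\le k\le\infty$, a generic potential $V$ in $C^{k+1}(\R^d)$ has the following properties:
\begin{enumerate}
\item its critical points are non-degenerate and have distinct values, so that there is no standing front;
\item every travelling front is transverse, whatever critical point it invades;
\item every standing pulse, symmetric or not, is transverse;
\item two bistable travelling fronts with the same speed are translates of each other.
\end{enumerate}
\end{theorem}

Conclusion 3 answers the question raised in \cite[subsection~7.5]{JR}. In Hamiltonian terms, it says that for a generic $V$ every orbit of $\ddot u=\nabla V(u)$ homoclinic to an equilibrium is transverse. A potential that fails one of the four conclusions will be called \emph{exceptional}.

\begin{theorem}[size of the exceptional set]\label{thm:codim}
In the unconstrained case, let $V_0\in C^3(\R^d)$ and let $B$ be a rich space. The set of those $W\in B$ for which $V_0+W$ is exceptional has codimension at least $1$.
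\end{theorem}

Such a set is meagre and has probability zero for a large class of random series (Lemma~\ref{lem:small}). In particular, for $k\ge2$, the conclusions of Theorem~\ref{thm:main} are prevalent in the sense of \cite{HSY}. This confirms, in that range, an expectation expressed in \cite[subsection~1.4]{JR}.

Potentials with a symmetry or with wells of equal depth, as in Allen--Cahn systems, are often exceptional, and they may have robust standing fronts. They are the object of the next statement.

\begin{theorem}[symmetries and wells of equal depth]\label{thm:sym}
Let $G$ and $Z$ be as in subsection~\ref{sub:spaces}.
\begin{enumerate}
\item For a generic $V$ in $\V^{k+1}_{G,Z}$, every bistable travelling front, standing front, or standing pulse is transverse.
\item If $V_0\in\V^3_{G,Z}$ and $B$ is rich, the same holds for $V_0+W$ when $W$ lies outside a subset of $B$ of codimension at least $1$.
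\end{enumerate}
\end{theorem}

Bistability cannot be dropped here. Let $G$ be generated by $(x,y)\mapsto(x,-y)$ and let $V=U(x)+xy^2$, where $U$ has a bistable travelling front from $-1$ to $1$. This scalar front persists in the line $y=0$ for all nearby invariant potentials. It connects a saddle point to a minimum point, so a count of dimensions shows that it is never transverse.

\begin{theorem}[higher degeneracies]\label{thm:mult}
In the unconstrained case, let $B$ be rich and $2\le n\le d$. For every $V_0\in C^3(\R^d)$, the set of those $W\in B$ for which $V_0+W$ has a bistable wave with $\dim K\ge n$ has codimension at least $\lfloor n^2/4\rfloor$. For a suitable quartic polynomial $V_0$, this set contains a nonempty $C^1$ submanifold of $B$ of codimension exactly $\lfloor n^2/4\rfloor$.
\end{theorem}

Two questions are not settled in this paper. In class $C^2$ we obtain genericity but not prevalence. We also obtain nothing for polynomial potentials of a fixed degree, since rich spaces have infinite dimension.

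\subsection{Short historical review}

The closest earlier result is the main theorem of \cite{JR}. For finite $k$ it gives the generic absence of standing fronts, conclusion 2 of Theorem~\ref{thm:main} for fronts invading a minimum point, and conclusion 3 for asymmetric pulses. Symmetric pulses are shown there to be \emph{elementary}, which means that $\Wu_0(e)$ is transverse to $\R^d\times\{0\}$. For a bistable even pulse, this excludes the even elements of $K$ but not the odd ones. We borrow from \cite{JR} the idea of perturbing $V$ near a value that the profile takes only once, and the energy arguments that produce such values.

Two obstacles limit a direct use of the Sard--Smale theorem. First, an odd element of $K$ is orthogonal to $\nabla W(u)$ for every perturbation $W$, because the two passages of the pulse along its path cancel. Second, for a front invading a saddle point the theorem requires $k>m(e_+)-m(e_-)$. We get around both by a second perturbation, which leaves the wave in place and changes the Hessian of $V$ across its path. Its effect on $K$ is quadratic, so the two passages add up.

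Perturbations that preserve an orbit are classical for closed orbits; see Anosov \cite{An}, and Oliveira \cite{Ol} and Rifford and Ruggiero \cite{RR} for potentials. Bernard \cite{Be} treated the periodic orbits that go back and forth along a path, on a regular energy level. He first makes them transverse as chords and then perturbs their linearization, and our treatment of symmetric pulses follows the same two steps. White \cite{Wh} used a second-order perturbation of this kind for minimal submanifolds with symmetry. For standing fronts, Schatzman \cite[Theorem~4.3]{Sc} proved that the \emph{minimizing} connections between two wells are non-degenerate after a small perturbation of the potential. Theorem~\ref{thm:sym} applies to all connections, minimizing or not.

Measuring exceptional sets by their codimension, without Sard's theorem, is the point of view developed by Bernard and Mandorino \cite{BM} after Gromov; Definition~\ref{def:codim} and Lemma~\ref{lem:small} are variants of their notions and results. Stratifying a family of Fredholm operators by the dimension of the kernel, as in Lemma~\ref{lem:criterion}, is also a known device; see Wendl \cite{We} and Doan and Walpuski \cite{DW}.

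\section{Preliminary properties of fronts and pulses}\label{sec:prelim}

In this section $(c,u)$ is a wave for a $G$-invariant potential $V$ of class $C^2$. Since $u$ is not constant, $\dot u$ and $\ddot u$ never vanish together, and the zeros of $\dot u$ are isolated.

\subsection{Behaviour at both ends}

The eigenvalues of \eqref{ode} at $(e,0)$ are the roots of $\lambda^2+c\lambda=\mu$, where $\mu$ is an eigenvalue of $D^2V(e)$. A positive $\mu$ gives a positive root and a root smaller than $-c$. A negative $\mu$ gives two roots with negative real parts if $c>0$, and two imaginary roots if $c=0$. Hence
\begin{equation}\label{dims}
\dim\Wu_c(e)=d-m(e),\qquad
\dim\Ws_c(e)=\begin{cases}d+m(e)&\text{if }c>0,\\ d-m(e)&\text{if }c=0.\end{cases}
\end{equation}
The unstable space consists of the vectors $(p,\Lambda p)$, where $p$ lies in the positive spectral subspace of $D^2V(e)$. On that subspace, $\Lambda$ is positive definite and commutes with $D^2V(e)$.

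\begin{lemma}\label{lem:ends}
The functions $u-e_\pm$, $\dot u$ and $\ddot u$ decay exponentially at $\pm\infty$. If $c>0$, then $V(u)>V(e_-)$ on $\R$, and for every sufficiently negative $\xi$ the function $V\circ u$ takes the value $V(u(\xi))$ only once.
\end{lemma}

\begin{proof}
For $c>0$ the decay follows from hyperbolicity. For $c=0$, near an end with limit $e$, let $p$ be the component of $u-e$ in the positive spectral subspace of $D^2V(e)$. Since $V(u)-V(e)=\frac12|\dot u|^2\ge0$, we have $|u-e|+|\dot u|\le C|p|$. Thus, near that end,
\[
\frac{d^2}{d\xi^2}|p|^2\ge2p\cdot\nabla V(u)\ge\kappa|p|^2
\]
for some $\kappa>0$, and the maximum principle gives exponential decay.

Let $c>0$. As $\xi\to-\infty$, we have $(u-e_-,\dot u)=(p,\Lambda p)+o(|p|)$ with $p=p(\xi)\neq0$. Therefore
\[
\frac{d}{d\xi}V(u)=D^2V(e_-)(p,\Lambda p)+o(|p|^2)>0
\]
on some half-line $(-\infty,\xi_0]$. For $\xi\ge\xi_0$ we have $V(u(\xi))\ge-H(\xi)\ge-H(\xi_0)>V(e_-)$. Both assertions follow.
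\end{proof}

\subsection{Linearization along a profile}\label{sub:lin}

For $a\ge0$, let $Y^0$ be the space of continuous functions $h:\R\to\R^d$ such that $\cosh(a\xi)h(\xi)\to0$ at both ends, with the weighted supremum norm. Let $X^0$ be the space of $C^2$ functions $\phi$ with $\phi,\dot\phi,\ddot\phi\in Y^0$. Fix a smooth function $\eta$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,+\infty)$. Let $\Sigma$ be the space of the functions $\eta(-\xi)y_-+\eta(\xi)y_+$ with $y_\pm\in\R^d$, and put
\[
X=X^0\oplus\Sigma,\qquad Y=Y^0\oplus\Sigma .
\]
These are separable Banach spaces. \emph{We take $a=0$ if the wave is travelling or bistable.} Otherwise we take $a$ rational, positive, and smaller than the decay rates in Lemma~\ref{lem:ends} and than the positive eigenvalues of \eqref{ode} at $(e_\pm,0)$; the spaces with $a>0$ will be used only when $V\in C^3$. In all cases $u\in X$ and $\dot u\in X^0$.

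We shall use the following result of Palmer \cite[Lemma~4.2]{Pa}. Let $M$ be a continuous matrix function on $\R$ with hyperbolic limits $M_\pm$, so that $\dot U=MU$ has exponential dichotomies on both half-lines. Then $d/d\xi-M$ is a Fredholm operator from $C^1_b$ to $C^0_b$. Its index is the unstable dimension of $M_-$ minus that of $M_+$. Its range is the $L^2$-orthogonal of the bounded solutions of the adjoint equation. These solutions decay exponentially, and their values at $0$ are exactly the vectors orthogonal to the initial values of all solutions of $\dot U=MU$ bounded on one of the half-lines. By the dichotomies, the same statements hold in the spaces of functions vanishing at infinity.

The adjoint equation of $L\phi=0$ is solved by $e^{c\xi}\chi$ exactly when $L\chi=0$. We therefore set
\[
K^*=\Bigl\{\chi: L\chi=0,\ \frac{e^{c\xi}\chi}{\cosh(a\xi)}\text{ is bounded}\Bigr\},\qquad
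\ell_\chi(h)=\int_\R e^{c\xi}\chi\cdot h\quad(h\in Y^0).
\]
The Wronskian $\omega(\phi,\chi)=e^{c\xi}(\dot\phi\cdot\chi-\phi\cdot\dot\chi)$ of two solutions is constant, and defines a symplectic form on the space of all solutions of $L\phi=0$.

\begin{lemma}\label{lem:fred}
The operator $L:X\to Y$ is Fredholm with kernel $K$. Each $\ell_\chi$, $\chi\in K^*$, extends uniquely to a linear form on $Y$ vanishing on $LX$, and all such forms are obtained in this way. Moreover:
\begin{enumerate}
\item If $c>0$, the index of $L$ is $m(e_+)-m(e_-)$.
\item For a standing pulse with limit $e$, the index is $-2m(e)$. If $u$ is even, the restriction of $L$ to even functions has index $-m(e)$.
\item An element of $K^*$ which is collinear to $\dot u$ on an open interval belongs to $\R\dot u$.
\item If the wave is bistable, then $K^*=K$, and $\phi\mapsto\phi(\xi)$ is injective on $K$ for every sufficiently negative $\xi$.
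\end{enumerate}
\end{lemma}

\begin{proof}
The operator $L$ maps $X^0$ to $Y^0$ and induces the isomorphism $(y_\pm)\mapsto(-D^2V(e_\pm)y_\pm)$ from $X/X^0$ to $Y/Y^0$. It thus has the same kernel and cokernel as $L:X^0\to Y^0$. Palmer's result, applied to the first order system for $\cosh(a\xi)(\phi,\dot\phi)$, gives the opening assertions, conclusion 1, and the index $-2m(e)$.

Let $u$ be an even pulse. Let $D$ be the space of solutions such that $\cosh(a\xi)\phi$ is bounded on $\R_+$, and $D'$ the space of those such that $\phi/\cosh(a\xi)$ is bounded on $\R_+$. Their dimensions are $d-m(e)$ and $d+m(e)$, and $\omega$ vanishes on $D\times D'$, so $D'$ is the $\omega$-orthogonal of $D$. The even solutions form a Lagrangian subspace $D_0$. Hence $D'\cap D_0$ is the $\omega$-orthogonal of $D+D_0$, and has dimension $m(e)+\dim(D\cap D_0)$. As $D\cap D_0$ and $D'\cap D_0$ are the even parts of $K$ and $K^*$, conclusion 2 follows.

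For $\chi\in K^*$, the constant $\omega(\chi,\dot u)$ tends to $0$ at infinity and therefore vanishes. If $\chi=\alpha\dot u$ on an interval where $\dot u\ne0$, this reads $\dot\alpha|\dot u|^2=0$. So $\alpha$ is constant, and $\chi=\alpha\dot u$ on $\R$ by uniqueness. This is conclusion 3.

For a bistable wave, no eigenvalue at $(e_\pm,0)$ has its real part in $[-c,0]$, whence $K^*=K$. On a half-line $(-\infty,\xi_0]$ where $D^2V(u)$ is positive definite, every nonzero $\phi\in K$ satisfies
\[
\frac{d}{d\xi}\bigl(e^{c\xi}\phi\cdot\dot\phi\bigr)=e^{c\xi}\bigl(|\dot\phi|^2+D^2V(u)(\phi,\phi)\bigr)>0 .
\]
Thus $\phi\cdot\dot\phi>0$ there, which proves conclusion 4.
\end{proof}

\subsection{Equivalent characterizations of transversality}

Define $\hat L:\R\times X\to Y$ by $\hat L(\gamma,\phi)=L\phi+\gamma\dot u$.

\begin{lemma}\label{lem:transv}
A travelling front is transverse if and only if $\hat L$ is onto. A bistable wave is transverse if and only if $K=\R\dot u$. A standing front or pulse that is not bistable is not transverse.
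\end{lemma}

\begin{proof}
Let $c>0$. At time $0$, the tangent spaces of the two manifolds consist of the triples $(\gamma,\phi(0),\dot\phi(0))$ such that $L\phi+\gamma\dot u=0$ and $\phi$ is bounded on $\R_-$, respectively on $\R_+$. Both project onto the $\gamma$-axis. So they span $\R^{2d+1}$ if and only if every vector of $\R^{2d}$ is the jump of $(\phi,\dot\phi)$ at $0$, for some $\gamma$ and some bounded $\phi$ solving this equation on both half-lines. The jumps obtained with $\gamma=0$ form the $\omega$-orthogonal of $K^*$. For any $\gamma$, integration by parts shows that the $\omega$-product of the jump with $\chi\in K^*$ is $\gamma\ell_\chi(\dot u)$. Transversality thus means that no nonzero $\chi\in K^*$ satisfies $\ell_\chi(\dot u)=0$, that is, that $\hat L$ is onto. In the bistable case $K^*=K$ and $\ell_{\dot u}(\dot u)>0$, so the condition reads $\dim K=1$.

Let $c=0$. By \eqref{dims}, the sum of the two tangent spaces has dimension $2d-m(e_-)-m(e_+)-\dim K$. This equals $2d-1$ exactly when the wave is bistable and $\dim K=1$.
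\end{proof}

\subsection{Symmetries of a profile and simple times}

The group $G\times\{\pm1\}$ acts on functions: for $s=(g,\sigma)$, put $(s\phi)(\xi)=g\phi(\sigma\xi)$. Suppose that
\begin{equation}\label{symm}
gu(\sigma\xi+\tau)=u(\xi)\quad\text{for all }\xi .
\end{equation}
If $\sigma=1$ then $\tau=0$, because $g$ has finite order and $u$ is not periodic. If \eqref{symm} holds with $\sigma=-1$, we call the wave \emph{reversible}. In that case $c=0$ by \eqref{energy}, and composing two such relations shows that $\tau$ does not depend on $g$. We translate a reversible wave so that $\tau=0$. All relations \eqref{symm} then come from the group
\[
\Gamma=\{s\in G\times\{\pm1\}: su=u\},
\]
which commutes with $L$. When $G$ is trivial, the reversible waves are the symmetric pulses.

\begin{definition}
A time $\xi_*\ne0$ is \emph{simple} if $\dot u(\xi_*)\ne0$, if $u(\xi_*)\notin Z\cup Ge_-\cup Ge_+$, and if, for $g\in G$ and $\xi\in\R$,
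\begin{equation}\label{simple}
gu(\xi)=u(\xi_*)\implies \xi=\sigma\xi_*\text{ for some $\sigma$ with }(g,\sigma)\in\Gamma .
\end{equation}
\end{definition}

The next lemma is an equivariant form of the result of \cite[subsection~3.3]{JR}.

\begin{lemma}\label{lem:simple}
There are arbitrarily negative simple times.
\end{lemma}

\begin{proof}
The conditions other than \eqref{simple} exclude countably many times. We check that \eqref{simple} excludes only countably many more in a neighbourhood of $-\infty$. Let $gu(\xi)=u(\xi_*)$.

If $c>0$ and $\xi_*$ is sufficiently negative, then $\xi=\xi_*$ by Lemma~\ref{lem:ends}. Unless $(g,1)\in\Gamma$, the functions $gu$ and $u$ are distinct solutions of \eqref{ode}, and they agree only at isolated times.

If $c=0$, the vectors $g\dot u(\xi)$ and $\dot u(\xi_*)$ have the same norm, by conservation of energy. If $g\dot u(\xi)=\sigma\dot u(\xi_*)$, uniqueness yields \eqref{symm} with $\tau=\xi-\sigma\xi_*$, so the conclusion of \eqref{simple} holds. Otherwise the two vectors are independent, and $(\xi,\xi_*)$ is an isolated solution of $gu(\xi)=u(\xi_*)$ in $\R^2$. There are at most countably many such pairs.
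\end{proof}

\section{Tools for genericity}

\subsection{Sets of positive codimension}

\begin{lemma}\label{lem:small}
Let $S\subset B$ have codimension at least $1$. Then $S$ is meagre. Let moreover $(W_j)$ span a dense subspace of $B$, and let $(t_j)$ be independent real random variables with densities, such that $\sum t_jW_j$ converges almost surely in $B$. Then this sum is almost surely outside $S$.
\end{lemma}

\begin{proof}
Let $f$ be as in Definition~\ref{def:codim}. Each zero of $f$ has a closed bounded neighbourhood $U$ on which, for some $N$, the restriction of $Df$ to $\operatorname{span}(W_1,\dots,W_N)\times\R^l$ is onto. By separability it suffices to consider the projection $S'$ of $f^{-1}(0)\cap U$, which is closed in $B$. For every $W\in B$, the set of those $t\in\R^N$ for which $W+\sum_{j\le N}t_jW_j\in S'$ lies in the projection of a $C^1$ submanifold of $\R^N\times\R^l$ of dimension less than $N$. It is therefore Lebesgue negligible. So $S'$ has empty interior, and it has probability zero by Fubini's theorem.
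\end{proof}

\subsection{A criterion for codimension}

Let $\M$ be a closed affine subspace of a separable Banach space, and $\Phi$ a $C^1$ map from $B\times\M$ to a Banach space. Let $A$ be a $C^1$ map from $B\times\M$ to the bounded operators between two Banach spaces. At a point $z$, the derivative of $A$ induces by restriction and projection a linear map
\[
\Theta_z:\ker D\Phi(z)\to\Hom\bigl(\ker A(z),\coker A(z)\bigr).
\]

\begin{lemma}\label{lem:criterion}
Let $S\subset\Phi^{-1}(0)$ and $q\ge1$. Assume that, at every $z\in S$,
\begin{enumerate}
\item $D\Phi(z)$ is onto and $D_\M\Phi(z)$ is Fredholm, of index $i(z)$;
\item $A(z)$ is Fredholm and $\Theta_z$ has rank at least $q+i(z)$.
\end{enumerate}
Then the projection of $S$ to $B$ has codimension at least $q$. If $i\le-q$ on $S$, hypothesis 1 alone is enough.
\end{lemma}

\begin{proof}
We may assume that $\dim\ker A$ is constant on $S$ and, by separability, work near one point $z_0\in S$. Let $i=i(z_0)$, identify $\ker D_\M\Phi(z_0)$ with $\R^l$, and choose a complement $C$ of the range of $D_\M\Phi(z_0)$, so that $\dim C=l-i$. By the implicit function theorem, $\Phi^{-1}(C)$ is parametrized near $z_0$ by a $C^1$ map $(W,x)\mapsto z(W,x)$, with $x\in\R^l$, whose first component is $W$. Put $f_1=\Phi\circ z$, with values in $C$. At the point corresponding to $z_0$, the derivative $Df_1$ is onto and $Dz$ maps $\ker Df_1$ onto $\ker D\Phi(z_0)$. If $i\le-q$, the map $f_1$ fits Definition~\ref{def:codim}.

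Otherwise, choose complements of the kernel and of the range of $A(z_0)$, and write $A$ in blocks, so that at $z_0$ the block $A_{11}$ is invertible and the others vanish. The finite matrix
\[
A_{22}-A_{21}A_{11}^{-1}A_{12}
\]
has a kernel of the same dimension as that of $A$, so it vanishes on $S$ near $z_0$. Its derivative at $z_0$, restricted to $\ker D\Phi(z_0)$, is $\Theta_{z_0}$. Select $q+i$ of its entries whose derivatives are independent on this subspace, and let $f_2$ be their composition with $z$. Then $(f_1,f_2)$ is locally a submersion to $\R^{l+q}$ that vanishes at the points corresponding to $S$.
\end{proof}

\subsection{Perturbations of the potential along an arc}

Consider a wave as in section~\ref{sec:prelim} and a simple time $\xi_*$. For $\xi$ near $\xi_*$, let $P=P(\xi)$ be the projection of $\R^d$ onto $\dot u(\xi_*)^\perp$ along $\dot u(\xi)$.

\begin{lemma}\label{lem:test}
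There is an open interval $I\ni\xi_*$ with the following property. Let $\beta\in C_c^\infty(I)$, let $y\in\R^d$, and let $Q$ be a symmetric bilinear form on $\R^d$. There are test potentials $W'$ and $W''$, vanishing near $e_\pm$, such that $\nabla W''(u)\equiv0$ and, for all continuous functions $\phi$ and $\chi$,
\begin{align}
\int_\R e^{c\xi}\,\nabla W'(u)\cdot\chi&=\sum_{s\in\Gamma}\int_Ie^{c\xi}\beta\;y\cdot P(s\chi),\label{first}\\
\int_\R e^{c\xi}D^2W''(u)(\phi,\chi)&=\sum_{s\in\Gamma}\int_Ie^{c\xi}\beta\;Q\bigl(P(s\phi),P(s\chi)\bigr).\label{second}
\end{align}
\end{lemma}

\begin{proof}
Choose an open interval $I_0\ni\xi_*$, not containing $0$, on which $\dot u(\xi_*)\cdot\dot u>0$. Since $\xi_*$ is simple and $[-\infty,+\infty]$ is compact, a small open ball $O$ centred at $u(\xi_*)$ is disjoint from $Z$ and satisfies
\begin{equation}\label{visits}
gu(\xi)\in O\implies\xi\in\sigma I_0\text{ for some $\sigma$ with }(g,\sigma)\in\Gamma .
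\end{equation}
If $O$ is small enough, the equation $\dot u(\xi_*)\cdot(v-u(\tau))=0$ defines a $C^3$ function $v\mapsto\tau(v)$ from $O$ to $I_0$. Put $\rho(v)=v-u(\tau(v))$. At a point $v=u(\xi)\in O$ with $\xi\in I_0$, we have $\tau=\xi$, $\rho=0$ and $D\rho=P(\xi)$.

Choose $\theta\in C_c^\infty(O)$ and $I\subset I_0$ such that $\theta=1$ near $u(I)$, and define
\[
w'=\theta\,\beta(\tau)\,y\cdot\rho,\qquad w''=\tfrac12\theta\,\beta(\tau)\,Q(\rho,\rho),\qquad
W'=\sum_{g\in G}w'\circ g,\qquad W''=\sum_{g\in G}w''\circ g .
\]
At $u(\xi)$, $\xi\in I_0$, we have $Dw'=\beta\,y\cdot P$, $Dw''=0$ and $D^2w''=\beta\,Q(P\cdot,P\cdot)$. By \eqref{visits}, only the pairs $(g,\xi)$ in the disjoint sets $\{g\}\times\sigma I_0$, $(g,\sigma)\in\Gamma$, contribute along the profile, and for them $gu(\xi)=u(\sigma\xi)$. This gives $\nabla W''(u)\equiv0$. The change of variable $\xi\mapsto\sigma\xi$ gives both formulas, since $\sigma=-1$ occurs only when $c=0$.
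\end{proof}

\subsection{The equation of profiles, with the potential as an unknown}\label{sub:setting}

Fix $V_0\in\V^3_{G,Z}$ and a rich space $B$. For $W\in B$ write $V=V_0+W$, and define
\[
\Phi:B\times\R\times X\to Y,\qquad\Phi(W,c,u)=\ddot u+c\dot u-\nabla V(u).
\]
This map is of class $C^1$. Indeed, composition $(f,v)\mapsto f\circ v$ is a $C^1$ operation when $f$ is a $C^1$ function and $v$ a continuous function on a compact space. For $u=\bar u+v\in\Sigma\oplus X^0$, apply this to
\begin{equation}\label{taylor}
\nabla V(u)=\nabla V(\bar u)+\Bigl(\int_0^1D^2V(\bar u+tv)\,dt\Bigr)v ,
\end{equation}
where the first term is constant on each side of $[-1,1]$ and the integrand is continuous on $[0,1]\times[-\infty,+\infty]$. For the same reason, when $a=0$, the operators $L$ and $\hat L$ are $C^1$ functions of $(W,c,u)$. Formula \eqref{taylor} also shows that, for a fixed $u$, the map $W\mapsto\nabla W(u)$ is continuous from $C^2_\loc$ to $Y$.

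Let $(c,u)$ be a wave for $V$, with group $\Gamma$; a superscript $\Gamma$ will denote fixed subspaces. We attach to the wave an affine space $\M\ni(c,u)$. If the wave is reversible, then
\[
\M=\{0\}\times X^\Gamma .
\]
If it is not, we translate it so that some coordinate satisfies $u_j(0)\in\mathbb Q$ and $\dot u_j(0)\ne0$, and we put
\[
\M=\R\times\{v\in X^\Gamma:v_j(0)=u_j(0)\}.
\]
In this second case the speed is left free even for a standing wave. In both cases $\Phi$ maps $B\times\M$ to $Y^\Gamma$, and from now on $\Phi$ denotes this restriction. Only countably many spaces $\M$ occur. In estimating a codimension we may therefore fix $\M$ and consider only the waves to which it is attached.

\begin{proposition}\label{prop:univ}
The following statements hold at such a point $z=(W,c,u)$.
\begin{enumerate}
\item The operator $D_\M\Phi$ is Fredholm and has the same index as $L:X^\Gamma\to Y^\Gamma$. This index is $0$ if the wave is bistable.
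\item The full derivative $D\Phi$ is onto $Y^\Gamma$.
\item Let $a=0$ and let $W''$ be a test potential with $\nabla W''(u)\equiv0$. There are vectors $\zeta_\nu\in\ker D\Phi$ along which the derivatives of $L$ and of $\hat L$ converge in norm to the operator $\phi\mapsto-D^2W''(u)\phi$.
\end{enumerate}
\end{proposition}

\begin{proof}
By averaging over $\Gamma$, the linear forms on $Y^\Gamma$ vanishing on $LX^\Gamma$ are the $\ell_\chi$ with $\chi\in(K^*)^\Gamma$. The index of $L:X^\Gamma\to Y^\Gamma$ is thus $\dim K^\Gamma-\dim(K^*)^\Gamma$, which is zero in the bistable case. For a reversible wave, this operator is $D_\M\Phi$. Otherwise $D_\M\Phi$ is obtained from it by adding one variable and one constraint, which leaves the index unchanged. This proves conclusion 1.

The range of $D\Phi$ contains $LX^\Gamma$; in the non-reversible case, this is because $\dot u\in K^\Gamma$ spans a complement of the hyperplane $\phi_j(0)=0$. So the range is closed, and a form that annihilates it is some $\ell_\chi$ with $\chi\in(K^*)^\Gamma$. By richness, $\ell_\chi(\nabla W'(u))=0$ for every test potential $W'$. Since $s\chi=\chi$ for $s\in\Gamma$, formula \eqref{first} gives $P\chi=0$ on $I$, and Lemma~\ref{lem:fred} gives $\chi=\alpha\dot u$ with $\alpha$ constant. If the wave is reversible, an element $(g,-1)$ of $\Gamma$ sends $\dot u$ to $-\dot u$, so $\alpha=0$. If it is not, then $\partial_c\Phi=\dot u$ is in the range, so $\alpha\int e^{c\xi}|\dot u|^2=0$. This proves conclusion 2.

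Let $W_\nu\in B$ tend to $W''$ in $C^2_\loc$. Then $D\Phi\cdot(W_\nu,0)=-\nabla W_\nu(u)\to0$. By the open mapping theorem, there are $\zeta_\nu\in\ker D\Phi$ with $\zeta_\nu-(W_\nu,0)\to0$. The derivative of $L$ or $\hat L$ along $(W_\nu,0)$ is $\phi\mapsto-D^2W_\nu(u)\phi$, and conclusion 3 follows.
\end{proof}

\section{Generic transversality of bistable fronts and pulses}\label{sec:bistable}

This section covers in particular the symmetric pulses stable at infinity. We keep the setting of subsection~\ref{sub:setting} and take for $A$ the operator $L:X\to Y$. Thus the equation $\Phi=0$ is posed among $\Gamma$-invariant functions, whereas $A$ acts on all functions. At a bistable wave, Lemma~\ref{lem:fred} identifies $\Hom(\ker L,\coker L)$ with the bilinear forms on $K$.

\begin{proposition}\label{prop:forms}
At a bistable wave, the range of $\Theta_z$ contains every $\Gamma$-invariant symmetric bilinear form on $K/\R\dot u$.
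\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:fred} and~\ref{lem:simple}, there is a simple time $\xi_*$ at which evaluation is injective on $K$. The map
\[
J:K\to\R^d,\qquad J\phi=P(\xi_*)\phi(\xi_*),
\]
then has kernel $\R\dot u$. So every symmetric form $b$ on $K/\R\dot u$ can be written $Q(J\phi,J\chi)$, with $Q$ symmetric. The range of $\Theta_z$ is finite-dimensional, hence closed. By conclusion 3 of Proposition~\ref{prop:univ}, it contains the forms \eqref{second}. Letting $e^{c\xi}\beta$ tend to the Dirac mass at $\xi_*$, we see that it contains $\sum_{s\in\Gamma}b(s\phi,s\chi)$. This form equals $|\Gamma|\,b$ when $b$ is invariant.
\end{proof}

\begin{corollary}\label{cor:bistable}
The set of those $W\in B$ for which $V_0+W$ has a non-transverse bistable wave has codimension at least $1$. If $G$ is trivial, the set of those for which it has a bistable wave with $\dim K\ge n$ has codimension at least $\lfloor n^2/4\rfloor$.
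\end{corollary}

\begin{proof}
Hypothesis 1 of Lemma~\ref{lem:criterion} holds with $i=0$, by Proposition~\ref{prop:univ}. If the wave is not transverse, the space $K/\R\dot u$ is nonzero and carries an invariant scalar product, so $\Theta_z$ has rank at least $1$.

If $G$ is trivial, then $\Gamma$ is trivial or generated by time reversal. Let $r_+$ be the dimension of the fixed subspace of $K/\R\dot u$, and $r_-$ its codimension. The invariant symmetric forms make up a space of dimension
\begin{equation}\label{count}
\frac{r_+(r_++1)}2+\frac{r_-(r_-+1)}2 .
\end{equation}
Under the condition $r_++r_-\ge n-1$, this number is smallest when $r_++r_-=n-1$ and $|r_+-r_-|\le1$, and it then equals $\lfloor n^2/4\rfloor$.
\end{proof}

\section{Generic transversality of all travelling fronts}\label{sec:fronts}

In this section and the next we are in the unconstrained case. By richness, the $2$-jets of an element of $B$ at finitely many distinct points can be prescribed arbitrarily. We first discard straight pieces of profiles.

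\begin{lemma}\label{lem:straight}
Let $d\ge2$. For $W$ outside a set of codimension at least $1$, no wave for $V_0+W$ has $\dot u$ and $\ddot u$ collinear on an open interval.
\end{lemma}

\begin{proof}
Such a profile runs along a segment, to which $\nabla V(u)=\ddot u+c\dot u$ is parallel. So there are $x\in\R^d$ and nonzero vectors $v,y\in\R^d$ such that
\[
y\cdot\nabla V(x+jv)=0,\qquad j=0,\dots,3d .
\]
These $3d+1$ functions of $(W,x,v,y)\in B\times\R^{3d}$ form a $C^1$ submersion where $v$ and $y$ are nonzero.
\end{proof}

\begin{proposition}\label{prop:fronts}
The set of those $W\in B$ for which $V_0+W$ has a non-transverse travelling front has codimension at least $1$.
\end{proposition}

\begin{proof}
Consider a non-transverse front. By Lemma~\ref{lem:transv}, there is a nonzero $\chi\in K^*$ with $\ell_\chi(\dot u)=0$. Then $\chi\notin\R\dot u$, so $\chi$ is not collinear to $\dot u$ on any open interval (Lemma~\ref{lem:fred}). In particular $d\ge2$, and we may assume the conclusion of Lemma~\ref{lem:straight}. The interval $I$ of Lemma~\ref{lem:test} thus contains an open interval $I'$ on which $P\chi\ne0$ and the vectors $\dot u$, $\ddot u$ are independent.

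We apply Lemma~\ref{lem:criterion} with $A=D_\M\Phi$. This is the restriction of $\hat L$ to the pairs $(\gamma,\phi)$ with $\phi_j(0)=0$. It has index $i$ and is not onto, so $\dim\ker A\ge i+1$. It is therefore enough to prove that $\Theta_z$ has rank at least $\dim\ker A$.

Compose the elements of the range of $\Theta_z$ with $\ell_\chi$. By Proposition~\ref{prop:univ} and \eqref{second}, the resulting space of linear forms on $\ker A$ contains
\[
(\gamma,\phi)\mapsto\int_Ie^{c\xi}\beta\,Q(P\phi,P\chi)
\]
for all $\beta$ and $Q$. We claim that these forms span the dual of $\ker A$. Suppose that they all vanish at $(\gamma,\phi)\in\ker A$. Then $Q(P\phi,P\chi)=0$ on $I'$ for every symmetric $Q$, which forces $P\phi=0$. Hence $\phi=\alpha\dot u$ on $I'$, for a $C^2$ function $\alpha$, and
\[
0=L\phi+\gamma\dot u=2\dot\alpha\,\ddot u+(\ddot\alpha+c\dot\alpha+\gamma)\,\dot u\quad\text{on }I' .
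\]
It follows that $\alpha$ is constant and $\gamma=0$. By uniqueness $\phi=\alpha\dot u$ on $\R$, and the condition $\phi_j(0)=0$ gives $\phi=0$. The claim and the proposition are proved.
\end{proof}

\section{Generic non-existence results}\label{sec:none}

\subsection{Standing fronts, and pulses not stable at infinity}

\begin{proposition}\label{prop:morse}
For $W$ outside a set of codimension at least $1$, the critical points of $V=V_0+W$ are non-degenerate and have distinct values, and every standing pulse is bistable.
\end{proposition}

\begin{proof}
For degenerate critical points, apply Lemma~\ref{lem:criterion} to the map $(W,e)\mapsto\nabla V(e)$ on $B\times\R^d$, with $A=D^2V(e)$. The index is $0$. An element of $B$ with zero gradient and identity Hessian at $e$ shows that $\Theta_z\ne0$.

For equal critical values, observe that $(W,e,e')\mapsto\bigl(\nabla V(e),\nabla V(e'),V(e)-V(e')\bigr)$ is a submersion to $\R^{2d+1}$ where $e\ne e'$.

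At a pulse with $m(e)>0$, Lemma~\ref{lem:fred} and Proposition~\ref{prop:univ} show that $D\Phi$ is onto and that $D_\M\Phi$ has index $-m(e)$ or $-2m(e)$. The last assertion of Lemma~\ref{lem:criterion} applies.
\end{proof}

\subsection{Bistable fronts with equal speeds}

\begin{proposition}\label{prop:speeds}
For $W$ outside a set of codimension at least $1$, two bistable travelling fronts for $V_0+W$ with the same speed are translates of each other.
\end{proposition}

\begin{proof}
Let $(c,u^1)$ and $(c,u^2)$ be bistable travelling fronts that are not translates. By Corollary~\ref{cor:bistable} we may assume that both are transverse.

The closures of their images differ. Otherwise, by Lemma~\ref{lem:ends}, they would have the same left end $e_-$, namely the only point where $V$ is minimal on this closure. There would then be very negative times $\xi_1,\xi_2$ with $u^1(\xi_1)=u^2(\xi_2)$. As $m(e_-)=0$, the local unstable manifold of $(e_-,0)$ is a graph over the position variable. The velocities would agree as well, and the fronts would be translates. After exchanging the fronts if necessary, we can therefore find a test potential $W'\ge0$ that vanishes near the closure of $u^2(\R)$ and near the limits of $u^1$, but not identically along $u^1$.

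Restrict each profile to a hyperplane of $X$ as in subsection~\ref{sub:setting}, and consider the map
\[
(W,c,u^1,u^2)\mapsto\bigl(\Phi(W,c,u^1),\Phi(W,c,u^2)\bigr).
\]
Its derivative in $(c,u^1,u^2)$ is Fredholm of index $1-2=-1$. A linear form annihilating the range of the full derivative has the form $(\alpha_1\ell_{\dot u^1},\alpha_2\ell_{\dot u^2})$. By richness we may test it against $W'$, which gives
\[
0=\alpha_1\int_\R e^{c\xi}\,\nabla W'(u^1)\cdot\dot u^1=-c\,\alpha_1\int_\R e^{c\xi}\,W'(u^1).
\]
So $\alpha_1=0$, and the derivative in $c$ then gives $\alpha_2=0$. The full derivative is onto, and Lemma~\ref{lem:criterion} concludes the proof.
\end{proof}

\section{Proof of the main results}

\subsection{The bounds on codimension}

Theorem~\ref{thm:codim} is the conjunction of Corollary~\ref{cor:bistable} and Propositions~\ref{prop:fronts}, \ref{prop:morse} and~\ref{prop:speeds}. Corollary~\ref{cor:bistable} also gives conclusion 2 of Theorem~\ref{thm:sym} and the first assertion of Theorem~\ref{thm:mult}.

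\subsection{Proof of Theorem~\ref{thm:main} and of conclusion 1 of Theorem~\ref{thm:sym}}

Let $N$ be a positive integer and $D_N$ the closed ball of radius $N$ centred at the origin of $\R^d$. Call a wave \emph{$N$-bounded} if $u(\R)\subset D_N$, if $c\in\{0\}\cup[1/N,N]$, and if
\[
|\dot u(0)|\ge\frac1N,\qquad|\det D^2V(e_\pm)|\ge\frac1N,\qquad|u(\xi)-e_\pm|\le Ne^{-|\xi|/N}\ \text{ for }\pm\xi\ge0 .
\]
By Lemma~\ref{lem:ends}, every wave has a translate that is $N$-bounded for all large $N$. Let $\E_N$ be the set of potentials having at least one of the following:
\begin{itemize}
\item a degenerate critical point in $D_N$, or two critical points in $D_N$ with the same value and at distance at least $1/N$;
\item a non-transverse $N$-bounded wave;
\item two $N$-bounded bistable travelling fronts with the same speed, whose profiles satisfy $\sup|u^1-u^2(\cdot+\tau)|\ge1/N$ for all $\tau$.
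\end{itemize}
The exceptional set is the union of the $\E_N$. For Theorem~\ref{thm:sym}, let instead $\E_N$ be the set of potentials of $\V^{k+1}_{G,Z}$ having a non-transverse $N$-bounded bistable wave. In both cases, membership in $\E_N$ depends only on the restriction of $V$ to $D_N$. It remains to show that $\E_N$ is closed and has empty interior.

\paragraph{Closedness.}
Let $V_\nu\to V$ in $C^2(D_N)$, and let $(c_\nu,u_\nu)$ be $N$-bounded waves for $V_\nu$. By \eqref{ode} and Ascoli's theorem, along a subsequence the speeds and the end points converge, and the profiles converge in $C^2_\loc$. The limit $(c,u)$ is an $N$-bounded wave for $V$. The exponential bound makes the convergence of $u_\nu$ uniform on $\R$, and the equation upgrades it to convergence in $X$, with $a=0$. Thus the operators $L$ and $\hat L$ converge in norm. For large $\nu$, the Morse indices of the ends are those of the limit, and $c_\nu=0$ if and only if $c=0$.

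Surjectivity is an open condition, and the dimension of the kernel of a Fredholm operator is upper semicontinuous. By Lemma~\ref{lem:transv}, if $(c,u)$ is transverse then so is $(c_\nu,u_\nu)$ for large $\nu$. Hence non-transversality passes to the limit. The other conditions defining $\E_N$ pass to the limit by compactness and uniform convergence.

\paragraph{Empty interior.}
Let $V\in\V^{k+1}_{G,Z}$, and let $\theta$ be a smooth radial function with compact support, equal to $1$ near $D_N$. Mollify $V$ with a radial kernel, and subtract a small smooth invariant function to restore the vanishing of the $1$-jets on $Z$. This gives $V_0\in\V^\infty_{G,Z}$, arbitrarily $C^{k+1}$-close to $V$ on the support of $\theta$. Apply Theorem~\ref{thm:codim}, or conclusion 2 of Theorem~\ref{thm:sym}, with $B=B_\infty$. By Lemma~\ref{lem:small}, there are arbitrarily small $W\in B_\infty$ with $V_0+W\notin\E_N$. The potential
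\[
V+\theta\,(V_0+W-V)
\]
belongs to $\V^{k+1}_{G,Z}$, is arbitrarily close to $V$, and agrees with $V_0+W$ on $D_N$. So it is not in $\E_N$. \qed

\medskip
This proof also shows that the exceptional set is a Borel set. For $k\ge2$, let $W_j$ be the functions defining $B_\infty$, and let the $t_j$ be independent and uniform on $[0,2^{-j}]$. The law of $\sum t_jW_j$ has compact support. By Theorem~\ref{thm:codim} and Lemma~\ref{lem:small}, it gives measure zero to every translate of the exceptional set. This is the prevalence announced in the introduction.

\subsection{Proof of Corollary~\ref{cor:main}}

The series in \eqref{random} converges almost surely in $B_\omega$. By Theorems~\ref{thm:main} and~\ref{thm:codim} and Lemma~\ref{lem:small}, it suffices to prove the three conclusions for a potential $V$ that is not exceptional.

Conclusion 1 follows from Lemma~\ref{lem:transv}, because $L$ is self-adjoint when $c=0$. At a travelling front, $\hat L$ is onto and has index $m_+-m_-+1$, and its kernel contains $(0,\dot u)$. The implicit function theorem in $\R\times X$ gives conclusion 2. In particular, a front that invades a minimum point is bistable, and the only fronts close to it in $\R\times X$ are its translates.

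The first half of conclusion 3 is conclusion 4 of Theorem~\ref{thm:main}. For the second half, suppose that $(c_\nu,u_\nu)$ is a sequence of bistable fronts, no two of them translates, with profiles in a closed ball and speeds bounded away from $0$. For a bistable front, $v=e^{c\xi/2}\dot u$ decays exponentially and solves $\ddot v=(c^2/4+D^2V(u))v$. This forces $c^2\le4\sup\|D^2V(u)\|$. The ball contains finitely many critical points, so we may assume that $c_\nu\to c>0$ and that the ends $e_\pm$ are fixed.

Let $\varepsilon>0$ be smaller than the gaps between the critical values attained in the ball. Translate $u_\nu$ so that its energy at time $0$ is $-V(e_+)+\varepsilon$. A subsequence converges locally to a bounded non-constant solution $u$ of \eqref{ode}, with energy in $[-V(e_+),-V(e_-)]$. By LaSalle's principle $u$ is a front, and its right end can only be $e_+$. Its left end $e'$ is therefore a minimum point.

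Suppose that $e'\ne e_-$, and repeat the construction at the energy $-V(e')+\varepsilon$. As $u$ never reaches this energy, the times at which the $u_\nu$ reach it tend to $-\infty$. By monotonicity, the new limit has energy at least $-V(e')$, so it is a front invading $e'$. It is bistable, has speed $c$, and is not a translate of $u$, which is impossible. Hence $e'=e_-$.

If now $\xi_\nu\to\pm\infty$, every limit of $u_\nu(\cdot+\xi_\nu)$ has constant energy $-V(e_\pm)$, so it is the constant $e_\pm$. Thus $u_\nu\to u$ uniformly, hence in $X$. For large $\nu$ the front $u_\nu$ is then a translate of $u$, a contradiction. \qed

\section{Sharpness of the bound on higher degeneracies}

We prove the second assertion of Theorem~\ref{thm:mult}. Let $q=\lfloor n^2/4\rfloor$, and choose $r_\pm$ with $r_++r_-=n-1$ and $|r_+-r_-|\le1$. In coordinates $(x,y_1,\dots,y_{d-1})$, with basis $\epsilon_0,\dots,\epsilon_{d-1}$, put
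\[
V_0=\frac{x^2-x^4}2+\sum_{j=1}^{d-1}\Bigl(\frac{1-b_jx^2}2\,y_j^2+y_j^3\Bigr),
\]
where $b_j=2$ for $r_+$ indices, $b_j=6$ for $r_-$ indices, and $b_j=0$ for the others. The function $p=1/\cosh\xi$ solves $\ddot p=p-2p^3$, so $u=p\,\epsilon_0$ is an even bistable pulse. The operator $L$ is diagonal, and $K$ has the basis
\[
\dot p\,\epsilon_0,\qquad p\,\epsilon_j\quad(b_j=2),\qquad\dot p\,\epsilon_j\quad(b_j=6).
\]

By Proposition~\ref{prop:univ}, the zeros of $\Phi$ near the corresponding point $z_0$ of $B\times\M$ form a $C^1$ manifold $\mathcal N$ of even bistable pulses. The projection $\pi:\mathcal N\to B$ is Fredholm of index $0$, and $\ker D\pi(z_0)$ is the even part of $K$.

For $z\in\mathcal N$, view $L$ as a self-adjoint operator on $L^2$. Its spectral subspace for the eigenvalues near $0$ has dimension $n$, is a $C^1$ function of $z$, and contains the derivative of the pulse. The orthogonal complement of this derivative in that subspace splits into an even and an odd part, of dimensions $r_+$ and $r_-$. In $C^1$ orthonormal frames, $L$ acts on these parts by two symmetric matrices. By \eqref{count}, their entries define a $C^1$ map $f:\mathcal N\to\R^q$, whose zeros are the points where $\dim K=n$.

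The derivative $Df(z_0)$ consists of the corresponding entries of $\Theta_{z_0}$, so it is onto by Proposition~\ref{prop:forms}. Thus $f^{-1}(0)$ is, near $z_0$, a submanifold of codimension $q$ in $\mathcal N$. For an element $\zeta=\sum\alpha_j\,p\,\epsilon_j$ of $\ker D\pi(z_0)$ and an index $j$ with $b_j=2$,
\[
\Theta_{z_0}(\zeta)(p\,\epsilon_j,p\,\epsilon_j)=-\int_\R D^3V_0(u)(\zeta,p\,\epsilon_j,p\,\epsilon_j)=-6\alpha_j\int_\R p^3 .
\]
Hence $Df(z_0)$ is injective on $\ker D\pi(z_0)$. The restriction of $\pi$ to $f^{-1}(0)$ therefore has, at $z_0$, an injective derivative of index $-q$. It maps a neighbourhood of $z_0$ onto a $C^1$ submanifold of $B$ of codimension $q$. Theorem~\ref{thm:mult} is proved. \qed

\end{document}
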